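\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\1}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\const}{\operatorname{const}}

\begin{document}

\title[Beyond the matrix Whittaker kernel]{Point processes with an arbitrary
Jack parameter:\\ beyond the matrix Whittaker kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lifted $z$-measures with Jack parameter $\theta>0$ define point processes
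on the punctured line. For $\theta=1$ their correlation functions are
determinants of Borodin's matrix Whittaker kernel. We find all the correlation
functions, on both half-lines jointly, for every $\theta>0$ and all admissible
$z,z'$. Each is an elementary factor times a boundary value of a multivariate
hypergeometric function whose arguments carry real multiplicities.

For rational $\theta$ the correlation functions satisfy linear differential
equations with polynomial coefficients. For irrational $\theta$ and
nondegenerate $z,z'$ the density satisfies no such equation, so it has no
finite expression of Whittaker type.

We also compute the exponential rate of decay of the Thoma parameters. It
depends on the denominator of $\theta$.
\end{abstract}
\maketitle

\section*{Introduction}

The $z$-measures are probability distributions on the Thoma simplex. They
depend on two parameters $z,z'$ and on the Jack parameter $\theta>0$. The
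values $\theta=1$ and $\theta=1/2$ come from harmonic analysis on the infinite
symmetric group \cite{KOV,S1}, and general $\theta$ was introduced by Kerov
\cite{Ke}. There are two nondegenerate series of parameters:
\begin{align*}
(*)\quad &z'=\bar z,\quad z\notin\Z_{\le0}+\theta\Z_{\ge0};\\
(**)\quad &\theta\text{ is rational and $z,z'$ lie in one component of }
\R\setminus(\Z+\theta\Z).
\end{align*}
There are degenerate series too, which contain the Laguerre ensembles with
$\beta=2\theta$.

Multiply the random Thoma parameters $\alpha_i,\beta_j$ by an independent gamma
variable (this is called lifting), and place particles at the points $\alpha_i$
and $-\beta_j$. The main theorem of Borodin's paper \cite[Theorem 2.7]{B} gives
all correlation functions of this process for $\theta=1$.

Less is known for other $\theta$. Borodin and Olshanski \cite{BO2} found the
correlation functions of the $\alpha$'s alone for integral $\theta$, as
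functions ${}_2F_0$ with repeated arguments. Strahov \cite{S1} gave a Pfaffian
formula for the $\alpha$'s alone at $\theta=1/2$; see \cite{S2} for the lattice
models with $\theta=1/2,2$. In the nondegenerate case we know of no formula for
the $\alpha$'s at any other $\theta$, and of none for the joint correlation
functions of the $\alpha$'s and $\beta$'s at any $\theta\ne1$.

Our main result, Theorem \ref{main}, gives all joint correlation functions for
every $\theta>0$ and every pair $(z,z')$ for which the lifted measure is
defined, degenerate pairs included. It rests on the following fact. Given $k$
particles on the positive half-line and $l$ on the negative one, the other
particles follow the $z$-measure with $z,z'$ shifted by $l-k\theta$, multiplied
by an explicit product.

One would like to go further and reduce the answer to classical special
functions, as happens at $\theta=1$. Theorem \ref{dich} shows that the
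correlation functions satisfy linear differential equations with polynomial
coefficients when $\theta$ is rational, and that the density satisfies none when
$\theta$ is irrational. Hence a reduction of that kind is impossible for
irrational $\theta$. For rational $\theta$ we obtain an explicit system of
equations, but not a correlation kernel or a finite-dimensional integral.

Finally, Theorem \ref{lln} gives the limits of $\alpha_k^{1/k}$ and
$\beta_k^{1/k}$ for all $\theta$. The case $\theta=1$ is
\cite[Theorem 5.1]{BO1}. For integral $\theta$, the asymptotics of the
correlation functions near the origin was studied in \cite[\S6]{BO2}.

Several of the ideas have antecedents. The evaluation of averaged
characteristic polynomials by the Cauchy identity is taken from \cite{BO2}. At
$\theta=1$, Palm measures were related to a shift of $z,z'$ by Bufetov and
Olshanski \cite{BuO} for the gamma kernel, and were studied by Bufetov and Qiu
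\cite{BuQ} for the Whittaker kernel. Assiotis and Najnudel \cite{AN} wrote the
correlation functions of $\mathrm{Sine}_\beta$ as moments of a random entire
function, which parallels our Corollary \ref{multi}. The special role of
rational $\theta$ is familiar from the circular log-gas \cite{Ha,Ok}. Our
differential equations are a confluent form of those of Kaneko \cite{Ka} and
Desrosiers and Liu \cite{DL}. Likelihood ratios of $z$-measures were used in
\cite{KOV} to prove disjointness.

Section 1 treats the removal of particles. Section 2 supplies moment estimates
and the formula for the correlation functions. Section 3 is about differential
equations, and Section 4 about the rate of decay.

\section{Removal of particles}

The content of a box $\square=(i,j)$ is $c(\square)=(j-1)-(i-1)\theta$. For a
Young diagram $\lambda$, with $a$ and $\ell$ the arm and leg of a box, set
\[
(z)_\lambda=\prod_{\square\in\lambda}(z+c(\square)),\quad
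h_\lambda=\prod_{\square\in\lambda}(a+\theta\ell+1),\quad
h'_\lambda=\prod_{\square\in\lambda}(a+\theta\ell+\theta).
\]
We put $t=zz'/\theta$, and $(t)_n$ is the usual Pochhammer symbol. Call $(z,z')$
\emph{admissible} if $(z)_\lambda(z')_\lambda\ge0$ for all $\lambda$, and
\emph{nondegenerate} if all these numbers are positive. The nondegenerate pairs
are $(*)$ and $(**)$ \cite[Proposition 1.2]{BO2}. If $(z,z')$ is admissible and
$t>0$, then $z+z'$ is real.

The Thoma cone consists of the triples $\omega=(\alpha,\beta,\delta)$, where
$\alpha,\beta$ are nonincreasing nonnegative sequences and
$\gamma:=\delta-\sum\alpha_i-\sum\beta_j\ge0$. The Thoma simplex $\Omega$ is
the section $\delta=1$. We write $\omega\cup x$ and $\omega\setminus\alpha_i$
for insertion and deletion of an $\alpha$-coordinate, with $\gamma$ unchanged.
Symmetric functions are evaluated on the cone by
\[
p_1=\delta,\qquad
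p_k=\sum\alpha_i^k+(-\theta)^{k-1}\sum\beta_j^k\quad(k\ge2).
\]
Let $P_\lambda$ be the Jack functions with Macdonald's parameter $1/\theta$
\cite[VI.10]{M}.

We use three facts from \cite{KOO} and \cite[\S1]{BO2}. First, for admissible
$(z,z')$ with $t>0$ there is a unique probability measure $\M_{z,z'}$ on
$\Omega$ with
\begin{equation}\label{mom}
\int_\Omega P_\lambda\,d\M_{z,z'}
=\frac{(z)_\lambda(z')_\lambda}{(t)_{|\lambda|}\,h'_\lambda}.
\end{equation}
Its lifting $\PP_{z,z'}$ is the law of $r\omega$, where $\omega\sim\M_{z,z'}$
and $r$ is independent with density $r^{t-1}e^{-r}/\Gamma(t)$. If $t=0$, then
$\PP_{z,z'}$ is the unit mass at $\omega=0$. Expectation with respect to
$\PP_{z,z'}$ is denoted by $\E_{z,z'}$.

Second, for $\tau>0$ the formula
\begin{equation}\label{mixed}
M^{z,z'}_\tau(\lambda)=(1+\tau)^{-t}\Bigl(\frac{\tau}{1+\tau}\Bigr)^{|\lambda|}
\frac{(z)_\lambda(z')_\lambda}{h_\lambda h'_\lambda}
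\end{equation}
defines a probability measure on diagrams. Under it,
$\omega_\tau(\lambda)=\tau^{-1}(\lambda,\lambda',|\lambda|)$ converges in law to
$\PP_{z,z'}$ as $\tau\to\infty$, in the product topology. This is
\cite[Theorem 1.6]{BO2}, mixed over the negative binomial variable $|\lambda|$.

Third, all these measures are preserved by the symmetry
\begin{equation}\label{sym}
\lambda\leftrightarrow\lambda',\qquad\alpha\leftrightarrow\beta,\qquad
(z,z',\theta)\leftrightarrow(-z/\theta,-z'/\theta,1/\theta).
\end{equation}

Set
\[
H(\omega;u)=e^{\theta\gamma/u}\,
\frac{\prod_j(1+\theta\beta_j/u)}{\prod_i(1-\alpha_i/u)^\theta}
=\exp\Bigl(\theta\sum_{k\ge1}\frac{p_k}{k u^k}\Bigr),
\]
the second expression being valid for large $u$. Real powers $H^s$ are defined
on $\C\setminus[-\theta\beta_1,\alpha_1]$ by $H^s=1$ at $u=\infty$. For real
$u\ne0$ we define $|H|^s$ by taking the modulus of each factor. For $x>0$ put
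\[
w_{z,z'}(x;\omega)=\frac{\Gamma(\theta)}{\Gamma(z)\Gamma(z')}\,
x^{z+z'-\theta-1}e^{-x}\,|H(\omega;x)|^{-2}.
\]

\begin{proposition}\label{palm}
Let $(z,z')$ be admissible. If $z$ or $z'$ lies in $\Z_{\le0}$, then
$\alpha_1=0$ almost surely. Otherwise $(z-\theta,z'-\theta)$ is admissible, and
for every Borel function $f\ge0$
\[
\E_{z,z'}\sum_{i:\,\alpha_i>0}f(\alpha_i,\omega\setminus\alpha_i)
=\int_0^\infty\E_{z-\theta,z'-\theta}
\bigl[f(x,\omega)\,w_{z,z'}(x;\omega)\bigr]\,dx .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} Write $\lambda=(m,\mu)$, where $m$ is the length of the first
row. Then $(z)_\lambda=(z)_m(z-\theta)_\mu$. If $z$ or $z'$ lies in $\Z_{\le0}$,
then $m$ is bounded, and so $\alpha_1=0$. Otherwise $(z)_m(z')_m>0$ for all $m$,
and the shifted pair is admissible. The shift lowers $t$ by $z+z'-\theta$.
Separating the hooks of the first row, we get
\begin{equation}\label{row}
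M^{z,z'}_\tau(m,\mu)=
\frac{(\tau/(1+\tau))^m}{(1+\tau)^{z+z'-\theta}}\,
\frac{(z)_m(z')_m}{m!\,(\theta)_m}\,R(m,\mu)\,
M^{z-\theta,z'-\theta}_\tau(\mu).
\end{equation}
Here $R=0$ for $m<\mu_1$, and otherwise
\[
R(m,\mu)^{-1}=\prod_{a}\prod_{j=1}^m\frac{m-j+a+\theta\mu'_j}{m-j+a}
=\prod_{a}\prod_{\square\in\mu}\Bigl(1+\frac{\theta}{m+a-1-c(\square)}\Bigr),
\]
with one factor for $a=1$ and one for $a=\theta$. In particular $0\le R\le1$.

\textbf{Step 2.} Suppose that $m/\tau\to x>0$ and $\omega_\tau(\mu)\to\omega$,
with $\alpha_1\ne x$. We claim that
\[
R(m,\mu)\to\1_{\alpha_1<x}\,H(\omega;x)^{-2}.
\]
This is clear if $\alpha_1>x$, so let $\alpha_1<x$. Put mass $1/\tau$ at the
point $c(\square)/\tau$ for each $\square\in\mu$. The $i$th row contributes, in
the limit, Lebesgue measure on $[0,\alpha_i]$. The $j$th column contributes
$\theta^{-1}$ times Lebesgue measure on $[-\theta\beta_j,0]$. A box outside the
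first $K$ rows and $K$ columns has $|c(\square)|\le(1+\theta)|\mu|/K$, and the
total mass tends to $\delta$. So these measures converge weakly to the sum $\nu$
of the listed contributions and an atom $\gamma$ at $0$. Their supports stay at
a positive distance from $x$. Hence
\[
-\log R(m,\mu)\to2\theta\int\frac{\nu(dc)}{x-c}=2\log H(\omega;x).
\]

\textbf{Step 3.} Put $\alpha_0=\infty$. We shall show that for every $i\ge1$
\begin{equation}\label{ith}
\E_{z,z'}\bigl[\1_{\alpha_i>0}\,f(\alpha_i,\omega\setminus\alpha_i)\bigr]
=\int_0^\infty\E_{z-\theta,z'-\theta}
\bigl[\1_{\alpha_i<x<\alpha_{i-1}}f(x,\omega)\,w_{z,z'}(x;\omega)\bigr]dx .
\end{equation}
Summation over $i$ then proves the proposition.

For $i=1$ we may take $f$ bounded and continuous in the product topology, and
supported in $x$ on a compact subset of $(0,\infty)$. Sum
$f(m/\tau,\omega_\tau(\mu))$ against \eqref{row}. The sum tends to the left side
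of \eqref{ith}. On the other hand, write the sum over $m=\lceil\tau x\rceil$ as
$\tau\int dx$. By Stirling's formula, $\tau$ times the first two factors in
\eqref{row} tends to
$\frac{\Gamma(\theta)}{\Gamma(z)\Gamma(z')}x^{z+z'-\theta-1}e^{-x}$, uniformly
on the support of $f$. By Skorokhod's theorem we may assume that
$\omega_\tau(\mu)$ converges almost surely. Step 2 and bounded convergence give
the right side of \eqref{ith}.

\textbf{Step 4.} Let $i\ge2$, and assume \eqref{ith} with smaller indices for
all admissible pairs. If $z-\theta$ or $z'-\theta$ lies in $\Z_{\le0}$, both
sides vanish. Otherwise, on the left remove the largest particle $y$, and then
use the index $i-1$ to remove $x$. On the right remove the largest particle $y$.
Both sides become integrals of $f(x,\omega\cup y)$ against
$dx\,dy\,\PP_{z-2\theta,z'-2\theta}(d\omega)$ over the same set
\[
\{\alpha_1<y,\quad\alpha_{i-1}<x<\min(y,\alpha_{i-2})\}.
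\]
The weight on the left is
$w_{z,z'}(y;\omega\cup x)\,w_{z-\theta,z'-\theta}(x;\omega)$. The weight on the
right is the same with $x$ and $y$ exchanged. They agree, since the first equals
\[
\const\cdot(xy)^{z+z'-3\theta-1}e^{-x-y}\,|x-y|^{2\theta}\,
|H(\omega;x)H(\omega;y)|^{-2}.\qedhere
\]
\end{proof}

For $k,l\ge0$ put $Q=k\theta-l$ and $b=z+z'-2Q$. Let $\Delta$ denote the
Vandermonde product, and define
\begin{gather*}
C_{k,l}=\prod_{i=0}^{k-1}
\frac{\Gamma(\theta)}{\Gamma(z-i\theta)\Gamma(z'-i\theta)}\,
\prod_{j=0}^{l-1}
\frac{\Gamma(1/\theta)}{\Gamma(k-\frac{z+j}\theta)\Gamma(k-\frac{z'+j}\theta)},\\
W_{k,l}(x;y)=C_{k,l}\prod_{i=1}^kx_i^{b+\theta-1}e^{-x_i}
\prod_{j=1}^ly_j^{(1-b)/\theta-1}e^{-y_j}\,
\frac{|\Delta(x)|^{2\theta}\,|\Delta(y)|^{2/\theta}}
{\prod_{i,j}(x_i+\theta y_j)^2}.
\end{gather*}

\begin{corollary}\label{multi}
Let $(z,z')$ be admissible and $f\ge0$. Consider all ordered choices of $k$
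positive $\alpha$'s and $l$ positive $\beta$'s with distinct indices. Denote the
chosen values by $x,y$, and what remains of $\omega$ by $\omega^\circ$. If
$C_{k,l}=0$, there is almost surely no such choice. Otherwise $(z-Q,z'-Q)$ is
admissible and
\begin{multline*}
\E_{z,z'}\sum f(x,y,\omega^\circ)=\int W_{k,l}(x;y)\\
\times\E_{z-Q,z'-Q}\Bigl[f(x,y,\omega)\prod_i|H(\omega;x_i)|^{-2}
\prod_j|H(\omega;-\theta y_j)|^{2/\theta}\Bigr]dx\,dy .
\end{multline*}
\end{corollary}

\begin{proof}
By \eqref{sym}, removal of a $\beta$-coordinate $y$ takes $(z,z')$ to
$(z+1,z'+1)$ and produces the weight
\[
\frac{\Gamma(1/\theta)}{\Gamma(-z/\theta)\Gamma(-z'/\theta)}\,
y^{-(z+z'+1)/\theta-1}e^{-y}\,|H(\omega;-\theta y)|^{2/\theta}.
\]
Remove $x_1,\dots,x_k,y_1,\dots,y_l$ in this order. A later $x'$ multiplies the
weight of $x$ by $|1-x'/x|^{2\theta}$. A later $y$ multiplies it by
$(1+\theta y/x)^{-2}$. A later $y'$ multiplies the weight of $y$ by
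$|1-y'/y|^{2/\theta}$. Collecting the powers gives $W_{k,l}$.
\end{proof}

\section{The correlation functions}

The correlation function $\rho_{k,l}(x;y)$ is the density of the measure
obtained from Corollary \ref{multi} with $f$ independent of $\omega^\circ$. In
the notation of \cite{B} it is
$\tilde\rho_{k+l}(x_1,\dots,x_k,-y_1,\dots,-y_l)$. To evaluate it we need bounds
on the number of particles. These are obtained by comparing $\omega$ with a
random diagram.

For $\omega$ in the cone set
$\pi_\omega(\lambda)=e^{-\delta}P_\lambda(\omega)/h_\lambda$. This is a
probability measure, since $e^{p_1}=\sum P_\lambda/h_\lambda$ and
$P_\lambda(\omega)\ge0$. By the duality of Jack functions it respects
\eqref{sym}. By \eqref{mom},
\begin{equation}\label{avg}
M^{z,z'}_\tau=\E_{z,z'}\,\pi_{\tau\omega}.
\end{equation}
Let $\omega\cup\omega'$ be the point obtained by merging the coordinates and
adding the $\delta$'s. Put $\Pi_k(\lambda)=\prod_{i\le k}(\lambda_i+(k-i)\theta)$.

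\begin{lemma}\label{samp}
\textup{(i)} There is a coupling of $\mu\sim\pi_\omega$ and
$\lambda\sim\pi_{\omega\cup\omega'}$ in which $\mu\subset\lambda$ and
$|\lambda|-|\mu|$ is Poisson with mean $\delta(\omega')$.

\textup{(ii)} If $\gamma=\alpha_{k+1}=\beta_{l+1}=0$, then $\lambda_{k+1}\le l$
almost surely under $\pi_\omega$.

\textup{(iii)} Let $\alpha_k>0$ and
$\varepsilon=(k\max(1,\theta)/\alpha_k)^{1/2}$. Then for $m=1,2,\dots$
\[
\pi_\omega(\lambda_k<m)\le4m\varepsilon,\qquad
\pi_\omega\bigl(\Pi_k(\lambda)<\tfrac12\alpha_1\cdots\alpha_k\bigr)
\le4\varepsilon .
\]
\end{lemma}

\begin{proof}
Parts (i) and (ii) are the standard construction of Macdonald processes, cf.\
\cite{BC}. One has
$P_\lambda(\omega\cup\omega')=\sum_\mu P_\mu(\omega)P_{\lambda/\mu}(\omega')$.
At a single $\alpha$ (respectively $\beta$), $P_{\lambda/\mu}$ is nonnegative
and vanishes unless $\lambda/\mu$ is a horizontal (respectively vertical) strip
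\cite[VI.7]{M}. This gives (ii). It also gives $P_{\lambda/\mu}\ge0$ on the
cone, because finite configurations are dense. Expanding $e^{p_1}$ at
$\omega\cup\omega'$ yields
$\sum_\lambda P_{\lambda/\mu}/h_\lambda=e^{p_1}/h_\mu$. So
$e^{-\delta(\omega')}P_{\lambda/\mu}(\omega')h_\mu/h_\lambda$ is a transition
probability from $\mu$ to $\lambda$. By homogeneity it adds a Poisson number of
boxes.

In (iii) both events are decreasing in $\lambda$. By (i) we may therefore assume
that $\omega$ consists of $\alpha_1,\dots,\alpha_k$ only. We may also assume
$\varepsilon\le1/2$. Put $X(\lambda)=\Pi_k(\lambda)/(\alpha_1\cdots\alpha_k)$.
Since
\[
P_{\lambda+1^k}=\alpha_1\cdots\alpha_kP_\lambda,\qquad
h_{\lambda+1^k}=\Pi_k(\lambda+1^k)\,h_\lambda,
\]
the law of $\lambda+1^k$ has density $X$ with respect to $\pi_\omega$. Thus
$\E X=1$ and $\E X^2=\E X(\lambda+1^k)$.

The Sekiguchi operator
\[
\Delta(\alpha)^{-1}\det\bigl[\alpha_i^{k-j}
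(\alpha_i\partial_{\alpha_i}+(k-j)\theta+1)\bigr]_{i,j=1}^k
\]
has eigenvalue $\Pi_k(\lambda+1^k)$ on $P_\lambda$, see \cite{OO}. Apply it to
$e^{p_1}=\sum P_\lambda/h_\lambda$. The $j$th column becomes
$\alpha_i^{k-j+1}+((k-j)\theta+1)\alpha_i^{k-j}$. In the multilinear expansion,
a term survives only if the lower power is chosen in the last $r$ columns and in
no others, for some $r$. With $e_r$ the elementary symmetric polynomials, we get
\[
\E X^2=\sum_{r=0}^ke_r(\alpha_1^{-1},\dots,\alpha_k^{-1})
\prod_{i=0}^{r-1}(1+i\theta)\le\sum_{r\ge0}\varepsilon^{2r}.
\]
So $\E|X-1|\le2\varepsilon$, and Markov's inequality gives the second bound.
Comparing the laws of $\lambda$ and $\lambda+1^k$ gives
$\pi_\omega(\lambda_k<j+1)\le\pi_\omega(\lambda_k<j)+2\varepsilon$, and the first
bound follows.
\end{proof}

If $(w,w')$ is nondegenerate, then \eqref{mixed} implies
\begin{equation}\label{tilt}
\sum_{\lambda:\,M^{z,z'}_\tau(\lambda)>0}M^{z,z'}_\tau(\lambda)\,
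\frac{(w)_\lambda(w')_\lambda}{(z)_\lambda(z')_\lambda}
\le(1+\tau)^{ww'/\theta-t}.
\end{equation}
Let $\kappa(c)=(z+c)(z'+c)$. For real $\sigma$ let $(z_\sigma,z'_\sigma)$ be the
pair with sum $z+z'$ and product $zz'+\theta\sigma$. For this pair the ratio in
\eqref{tilt} equals $\prod_\square(1+\theta\sigma/\kappa(c(\square)))$, and the
bound is $(1+\tau)^\sigma$. Finally, set
\[
d(\lambda)=\#\{i:\lambda_i\ge i\theta\},\quad
N_+(x)=\#\{i:\alpha_i\ge x\},\quad N_-(x)=\#\{j:\beta_j\ge x\}.
\]

\begin{proposition}\label{bounds}
Let $(z,z')$ be admissible.

\textup{(i)} For every $A>0$ there is $\sigma$ such that
$\sum_\lambda M^{z,z'}_\tau(\lambda)e^{Ad(\lambda)}\le(1+\tau)^\sigma$ for all
$\tau$, and $\E_{z,z'}e^{AN_\pm(x)}\le\const\,(1+1/x)^\sigma$ for all $x>0$.

\textup{(ii)} $\gamma=0$ almost surely.

\textup{(iii)} The variable $Z=\prod(1+\alpha_i)\prod(1+\beta_j)$ has finite
moments of all orders.
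\end{proposition}

For $\theta=1$, part (ii) is \cite[Theorem 6.1]{O}.

\begin{proof}
We may assume $t>0$.

(i) For large $\sigma$ the pair $(z_\sigma,z'_\sigma)$ is of type $(*)$. If
$\lambda$ has positive weight, then $\kappa>0$ at all its boxes. The $d(\lambda)$
boxes $(i,\lceil i\theta\rceil)$, $i\le d(\lambda)$, have contents in
$[\theta-1,\theta)$, where $\kappa$ is bounded. For large $\sigma$ each of them
contributes at least $e^A$ to the ratio in \eqref{tilt}, and the other boxes
contribute at least $1$. This is the first bound.

By Lemma \ref{samp}(iii), if $\alpha_k\ge x$ and $\tau=\const\cdot k^3/x$ with a
large constant, then $\pi_{\tau\omega}(d\ge k)\ge1/2$. By \eqref{avg},
\[
\PP_{z,z'}(N_+(x)\ge k)\le2M^{z,z'}_\tau(d\ge k)
\le2e^{-Ak}(1+\const\cdot k^3/x)^\sigma .
\]
Since $A$ is arbitrary, the bound for $N_+$ follows. For $N_-$ use \eqref{sym}.

(ii) Let $\dim\lambda$ be the number of standard tableaux of shape $\lambda$, and
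$n=|\lambda|$. The hook formula gives
\[
\pi_{(0,0,\gamma)}(\lambda)=\frac{e^{-\gamma}(\theta\gamma)^n}{h_\lambda h'_\lambda}
\le e^{-\gamma}(\const\cdot\gamma)^n\Bigl(\frac{\dim\lambda}{n!}\Bigr)^2 .
\]
A diagram with $d<k$ lies in the union of the first $k-1$ rows and the first
$\lceil k\theta\rceil-1$ columns. A standard tableau of such a shape is
determined by recording, for each entry, its row if that is less than $k$, and
its column otherwise. So there are at most $((1+\theta)k)^n$ such tableaux with
$n$ boxes. By Lemma \ref{samp}(i),
\[
\pi_{\tau\omega}(d<k)\le\exp\bigl(-\tau\gamma+\const\cdot k\sqrt{\tau\gamma}\bigr).
\]
Take $k=\lceil\log^2\tau\rceil$ and let $\tau\to\infty$. If $\gamma>0$, the right
side tends to $0$. But $M^{z,z'}_\tau(d\ge k)\to0$ by (i). Now \eqref{avg} shows
that $\gamma=0$ almost surely.

(iii) For any $\eta>0$ we have $\log(1+a)\le\eta a+A_\eta\min(a,1)$ for all
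$a\ge0$, with some $A_\eta$. Hence
$\log Z\le\eta\delta+A_\eta\int_0^1(N_++N_-)\,dx$. By Jensen's inequality and (i),
\[
\log\E\exp\Bigl(A\int_0^1N_\pm(x)\,dx\Bigr)
\le\int_0^1\log\E\,e^{AN_\pm(x)}\,dx<\infty
\]
for every $A$. Since $\E e^{\delta/2}<\infty$ and $\eta$ is arbitrary, H\"older's
inequality finishes the proof.
\end{proof}

We now define the special function. Take arguments $u=(u_1,\dots,u_N)$ and real
multiplicities $s=(s_1,\dots,s_N)$. Let $P_\lambda[u;s]$ be the value of
$P_\lambda$ at $p_k=\sum_as_au_a^{-k}$. For $t>0$ put
\begin{align}
\widehat\F_{z,z'}(u;s)&=\sum_{n\ge0}\frac1{(t)_n}\sum_{|\lambda|=n}
\frac{(z)_\lambda(z')_\lambda}{h_\lambda}\,P_\lambda[u;s],\label{Fhat}\\
\F_{z,z'}(u;s)&=\frac1{\Gamma(t)}\int_0^\infty
\widehat\F_{z,z'}(u/r;s)\,r^{t-1}e^{-r}\,dr,\label{F}
\end{align}
and for $t=0$ put $\F=1$. Thus $\F$ is a Borel sum of the series ${}_2F_0$, which
is \eqref{Fhat} without the factors $1/(t)_n$.

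\begin{proposition}\label{hyp}
Let $(z,z')$ be admissible and $t>0$. The series \eqref{Fhat} converges for large
$u_a$. After the substitution
\[
u_a=\frac{1-\theta}2+\frac{1+\theta}4\bigl(\zeta_a+\zeta_a^{-1}\bigr)
\]
it becomes a power series in $\zeta$ that converges in the whole unit polydisc.
This continues $\widehat\F$ to $(\C\setminus[-\theta,1])^N$. For
$u\in(\C\setminus\R)^N$ the integral \eqref{F} converges, and
\begin{equation}\label{FE}
\F_{z,z'}(u;s)=\E_{z,z'}\prod_aH(\omega;u_a)^{s_a}.
\end{equation}
On each product of half-planes, both sides extend continuously to $u_a>0$ for
those $a$ with $s_a<0$, and to $u_a<0$ for those with $s_a>0$.
\end{proposition}

\begin{proof}
The Cauchy identity \cite[VI.4, VI.10]{M} reads
\[
\prod_aH(\omega;u_a)^{s_a}
=\sum_\lambda\frac{h'_\lambda}{h_\lambda}\,P_\lambda(\omega)P_\lambda[u;s].
\]
The left side is holomorphic for $u_a\notin[-\theta,1]$, including $u_a=\infty$.
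It is locally bounded there, uniformly in $\omega\in\Omega$. By \eqref{mom}, its
$\M_{z,z'}$-average has the Taylor series \eqref{Fhat}. The substitution maps the
unit disc conformally onto the complement of $[-\theta,1]$ in the sphere. This
proves the assertions about $\widehat\F$.

Let $u$ range over a compact subset of $\C\setminus\R$, or of a closed half-plane
with the real points restricted as in the statement. Then the zeros in the
denominator of $H^s$ are avoided. Hence the factor of $|H^s|$ corresponding to a
coordinate $v$ of $\omega$ is at most $(1+v)^A$, with $A$ depending only on the
compact set and on $s$. So the product in \eqref{FE} is almost surely at most a
fixed power of $Z$. Now use $H(r\omega;u)=H(\omega;u/r)$, Proposition
\ref{bounds}(iii), Fubini's theorem and dominated convergence.
\end{proof}

A coefficient of degree $n$ in $\zeta$ involves only the diagrams with at most
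$n$ boxes. So \eqref{Fhat} and \eqref{F} compute $\F$ with no reference to the
measure. We can now state the main result.

\begin{theorem}\label{main}
Let $\theta>0$, let $(z,z')$ be admissible, and put $Q=k\theta-l$. If
$C_{k,l}=0$, then $\rho_{k,l}=0$. Otherwise
\[
\rho_{k,l}(x;y)=W_{k,l}(x;y)\,\Phi_{k,l}(x;y),\qquad
\Phi_{k,l}(x;y)=\lim_{\varepsilon\downarrow0}\F_{z-Q,\,z'-Q}(u_\varepsilon;s).
\]
Here $u_\varepsilon$ consists of the $2k$ arguments $x_i\pm\ii\varepsilon$, each
of multiplicity $-1$, and the $2l$ arguments $-\theta y_j\pm\ii\varepsilon$, each
of multiplicity $1/\theta$. The limit is locally uniform on $(0,\infty)^{k+l}$,
and $\Phi_{k,l}$ is continuous and strictly positive there.
\end{theorem}

\begin{proof}
We have $H(\omega;\bar u)^s=\overline{H(\omega;u)^s}$. By Proposition \ref{hyp},
the limit exists locally uniformly and equals
\[
\E_{z-Q,z'-Q}\prod_i|H(\omega;x_i)|^{-2}
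\prod_j|H(\omega;-\theta y_j)|^{2/\theta}.
\]
Corollary \ref{multi} gives the formula. The product vanishes only if some $x_i$
or $y_j$ is a coordinate of $\omega$. This has probability zero, because the
first correlation measure is absolutely continuous.
\end{proof}

\begin{remark}
For $\theta=1$ the theorem gives a second expression for the determinant of the
matrix Whittaker kernel. For integral $\theta$ and $l=0$, the multiplicity $-1$
is the sum of $\theta$ multiplicities $-1/\theta$. Each $x_i$ is then repeated
$2\theta$ times, and by Jack duality $\F$ is the function ${}_2F_0$ with
parameter $1/\theta$. This is the formula of \cite{BO2}.
\end{remark}

\begin{remark}
Since $\Phi_{k,l}$ is continuous and positive, the order of vanishing of
$\rho_{k,l}$ on the diagonals is exactly $2\theta$ for the $\alpha$'s and
$2/\theta$ for the $\beta$'s.
\end{remark}

\section{Rational and irrational $\theta$}

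Two multiplicities lead to differential equations. Put
$D_a=u_a\,\partial/\partial u_a$.

\begin{proposition}\label{pde}
Let $(z,z')$ be admissible, and let every $s_a$ be $1$ or $-1/\theta$. Then for
each $a$ the function $\F_{z,z'}(u;s)$ is annihilated by the operator
\begin{equation}\label{sys}
\frac{D_a^2}{s_a^2}+\frac{u_a-z-z'}{s_a}\,D_a+zz'
+\theta\sum_{b\ne a}\frac{u_a}{u_a-u_b}\Bigl(\frac{s_b}{s_a}D_a-D_b\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
We may assume $t>0$. Let $\mathcal L_m$ be the derivation of the algebra of
symmetric functions with $\mathcal L_mp_k=kp_{k+m}$. Put $V_0=t-p_1$ and, for
$m\ge1$,
\[
V_m=(z+z'+m(1-\theta))p_m+\theta\sum_{i=1}^{m-1}p_ip_{m-i}-p_{m+1}.
\]
We claim that $\E_{z,z'}[\mathcal L_mf+V_mf]=0$ for every symmetric function $f$.
By \eqref{mom}, this is a polynomial identity in $z,z'$. So it suffices to check
it for $z=n\theta$, $z'=(n-1)\theta+b$, with $n=1,2,\dots$ and $b>1$. Then
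$\PP_{z,z'}$ is the $n$-point ensemble with density proportional to
$\prod\alpha_i^{b-1}e^{-\alpha_i}|\Delta(\alpha)|^{2\theta}$
\cite[Remark 1.10]{BO2}. The identity is integration by parts along the vector
field $\sum\alpha_i^{m+1}\partial_{\alpha_i}$.

Take $f=\prod_bH(u_b)^{s_b}$ as a formal series in the $u_b^{-1}$, and let
$G(u)=\theta\sum_{k\ge1}p_ku^{-k}$. With $D=u\partial_u$ we have
\begin{align*}
\theta\sum_{m\ge0}u^{-m}V_m&=(G+z)(G+z')-(1-\theta)DG-uG,\\
\sum_{m\ge0}u^{-m}\mathcal L_m\log H(v)&=u\,\frac{G(v)-G(u)}{u-v}.
\end{align*}
Multiply the claim by $\theta u_a^{-m}$ and sum over $m$. The terms that contain
$G(u_a)^2$ or $DG(u_a)$ add up to
\[
\bigl(G(u_a)^2-(1-\theta+\theta s_a)DG(u_a)\bigr)f .
\]
For our two values of $s_a$ we have $1-\theta+\theta s_a=1/s_a$, so this equals
$s_a^{-2}D_a^2f$. In the other terms substitute $s_bG(u_b)f=-D_bf$. We find that
\eqref{sys} annihilates the formal series $\E f=\sum_nF_n$, where $F_n$ is
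homogeneous of degree $-n$.

Write \eqref{sys} as $A+B$, where $B=u_aD_a/s_a$ and $A$ preserves the degree.
Then $AF_n+BF_{n+1}=0$. Since $\widehat\F=\sum F_n/(t)_n$, the function
$g=B\widehat\F$ satisfies $A\widehat\F+(t-\sum_bD_b)g=0$. This holds near
infinity, and hence everywhere by analytic continuation. In other words,
\[
(A\widehat\F)(u/r)+(t+r\partial_r)\bigl[g(u/r)\bigr]=0 .
\]
Integrate against $r^{t-1}e^{-r}dr/\Gamma(t)$. The first term gives $A\F$. After
integration by parts the second gives
$\int g(u/r)r^te^{-r}dr/\Gamma(t)=B\F$. These operations are justified by the
bound in the proof of Proposition \ref{hyp} and Cauchy's estimates.
\end{proof}

The obstruction for irrational $\theta$ comes from the following Fourier
transform. We use the convention $\widehat S(b)=\int S(v)e^{\ii\langle b,v\rangle}dv$,
extended to tempered distributions.

\begin{lemma}\label{four}
Let $S_n(v)=\prod_{i=1}^n|v_i|^{2\theta}\cdot|\Delta(v)|^{2\theta}$ on $\R^n$. On
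the open positive orthant
\[
\widehat S_n(b)=\prod_{j=1}^n(-2\sin\pi j\theta)
\int_{\R_+^n}S_n(w)e^{-\langle b,w\rangle}\,dw .
\]
\end{lemma}

\begin{proof}
Insert the factor $e^{-\eta\sum|v_i|}$ and split the integral into the orthants
$v_i=\epsilon_iw_i$, with $\epsilon_i=\pm1$ and $w_i>0$. In one orthant, introduce
a radial variable for the coordinates with $\epsilon_i=1$ and another for the
rest. The integrand is holomorphic in both radial variables in the right
half-plane. So we may replace $w_i$ by $e^{\ii\epsilon_i\varphi}w_i$, where
$0<\varphi<\pi/2$. Now let $\eta\to0$, and then $\varphi\to\pi/2$. Both limits are
locally uniform in $b$.

The integrand becomes $S_n(w)e^{-\langle b,w\rangle}$ times a phase. The factor
$|v_i|^{2\theta}dv_i$ contributes $e^{\ii\pi\epsilon_i(\theta+1/2)}$. If $w_i>w_j$,
the factor $|v_i-v_j|^{2\theta}$ contributes $e^{\ii\pi\epsilon_i\theta}$, whatever
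the sign $\epsilon_j$. Thus the $j$th smallest coordinate carries the phase
$e^{\pm\ii\pi(j\theta+1/2)}$. The sum over its two signs is $-2\sin\pi j\theta$.
\end{proof}

\begin{theorem}\label{dich}
\textup{(i)} Let $\theta=p/q$ be rational, $(z,z')$ admissible and $C_{k,l}\ne0$.
Then $\Phi_{k,l}$ is a boundary value, on a diagonal, of a solution of the system
\eqref{sys} with parameters $z-Q,z'-Q$ in $N=2(k+l)(p+q-1)$ variables. In each of
its $k+l$ variables it satisfies, as a distribution, a nonzero linear
differential equation of order at most $2^N$ with coefficients polynomial in
$(x,y)$. The same is true of $\rho_{k,l}$ off the diagonals.

\textup{(ii)} Let $\theta$ be irrational and $(z,z')$ nondegenerate. Then neither
$\rho_{1,0}$ nor $\rho_{0,1}$ satisfies a nonzero linear differential equation
with polynomial coefficients.
\end{theorem}

\begin{proof}[Proof of \textup{(i)}]
When arguments of $\F$ coincide, their multiplicities add. We have
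\[
-1=(q-1)\cdot1+p\cdot(-1/\theta),\qquad
1/\theta=q\cdot1+(p-1)\cdot(-1/\theta).
\]
So each argument in Theorem \ref{main} splits into $p+q-1$ arguments to which
Proposition \ref{pde} applies.

The system expresses $\partial_a^2\F$ through $\F$ and its first derivatives,
with rational coefficients. By induction on the order, all derivatives of $\F$
lie in the $\C(u)$-span of the $2^N$ derivatives of order at most one in each
variable. Let $X$ be the constant vector field that translates all the arguments
attached to one of the variables $x_i$, $y_j$. Then there is a nontrivial relation
$\sum_{j\le2^N}c_j(u)X^j\F=0$ with polynomial coefficients.

Use as linear coordinates the $x_i$ and $y_j$, the differences within the split
arguments, and a separate $\varepsilon$ for each conjugate pair. Send the
differences, and then the $\varepsilon$'s, to zero one at a time. Before each
limit, divide the relation by the largest power of the current coordinate that
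divides all the $c_j$. The relation stays nontrivial. It survives the limit in
the sense of distributions, because $\F$ converges locally uniformly by
Proposition \ref{hyp}. This gives the equation for $\Phi_{k,l}$. Off the
diagonals $W_{k,l}$ has rational logarithmic derivatives, so $\rho_{k,l}$
satisfies such an equation too.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
By \eqref{sym} it is enough to treat $\rho_{1,0}$.

\textbf{Step 1.} Let $\varrho$ be the first correlation measure of the $\alpha$'s
under $\M_{z,z'}$, viewed as a distribution on $(0,\infty)$. It gives mass at most
$1/x$ to $[x,\infty)$. By the definition of lifting,
\[
\rho_{1,0}(x)=\frac{x^{t-1}}{\Gamma(t)}
\int_0^\infty e^{-xr}\,r^{t-2}\varrho(1/r)\,dr .
\]
The Laplace transform is injective and exchanges differentiation with
multiplication by the variable. So an equation for $\rho_{1,0}$ would give one,
with polynomial coefficients, for $r^{t-2}\varrho(1/r)$. Then $\varrho$ would be
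smooth outside a finite set. We show that $\varrho$ is not smooth at $1/m$ for any
$m\ge2$.

Fix $m$. Take a smooth function $\phi$, supported in a small neighbourhood of
$1/m$, with $\phi(1/m)=1$. It suffices to show that
\[
I(\xi)=\int_\Omega\sum_i\phi(\alpha_i)e^{-\ii\xi\alpha_i}\,d\M_{z,z'}
\]
does not decay faster than all powers of $\xi$.

\textbf{Step 2.} Choose $2m$ disjoint closed intervals $J_\nu$ in
$(\frac1{2m},\frac3{4m})$, with midpoints $a_\nu$. For each $\omega\in\Omega$, at
least one of them contains no $\alpha_i$. Let $\psi_\nu$ be a smooth function with
values in $[0,1]$, equal to $1$ outside $J_\nu$ and to $0$ near $a_\nu$. Then
\[
\chi_\nu(\omega)=\prod_i\psi_\nu(\alpha_i)\Big/
\sum_{\nu'}\prod_i\psi_{\nu'}(\alpha_i)
\]
is a partition of unity. Split $I(\xi)$ according to $\nu$ and to the number
$j<2m$ of the $\alpha$'s that exceed $a_\nu$.

Apply Corollary \ref{multi} with $k=j$, $l=0$. Write the remaining configuration
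as $r\omega'$ with $\omega'\in\Omega$, and integrate out the total mass $\delta$.
With $t_j=(z-j\theta)(z'-j\theta)/\theta>0$ and $r=1-\sum x_i$, the term $(\nu,j)$
is a positive constant times
\[
\int_{r>0}e^{-\ii\xi x_1}\,r^{t_j-1}|\Delta(x)|^{2\theta}\,\Psi(x)\,dx,
\]
where
\begin{multline*}
\Psi(x)=\phi(x_1)\prod_{i=1}^j\1_{x_i>a_\nu}\,x_i^{z+z'-(2j-1)\theta-1}\\
\times\int_\Omega\chi_\nu(x\cup r\omega')\,\1_{r\alpha'_1<a_\nu}
\prod_{i=1}^jH(r\omega';x_i)^{-2}\,\M_{z-j\theta,z'-j\theta}(d\omega').
\end{multline*}
Where $\chi_\nu\ne0$, all particles stay at a fixed distance from $a_\nu$. So the
indicators cause no discontinuity, and $r\alpha'_1$ stays away from the $x_i$.
Only boundedly many factors in $\chi_\nu$ differ from $1$. Hence the integrand is
smooth in $x$ up to $r=0$, with derivatives bounded uniformly in $\omega'$.
Therefore $\Psi$ extends to a smooth compactly supported function on $\R^j$.

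\textbf{Step 3.} Pass to the coordinates $r$ and $v_i=x_{i+1}-x_1$, $1\le i<j$.
Then $x_1=(1-r-\sum v_i)/j$, and the term becomes a positive constant times
\[
e^{-\ii\xi/j}\,\widehat{T\Psi}(\xi e),\qquad
T=r_+^{t_j-1}S_{j-1}(v),\quad e=(1/j,\dots,1/j).
\]
The distribution $\widehat T$ is homogeneous of some degree $-m_j$. By Lemma
\ref{four} it is smooth near $e$, and $\widehat T(e)\ne0$ because $\theta$ is
irrational. By homogeneity,
\[
\widehat{T\Psi}(\xi e)=\xi^{-m_j}\,(\widehat T*\Psi_\xi)(e),\qquad
\Psi_\xi(b)=(2\pi)^{-j}\xi^j\,\widehat\Psi(\xi b).
\]
The Schwartz function $\Psi_\xi$ concentrates at $0$ as $\xi\to\infty$, and its
integral is the value of $\Psi$ at the origin $(r,v)=0$. So the convolution tends
to $\Psi(0)\widehat T(e)$. If $\Psi$ vanishes near the origin, then all moments of
$\Psi_\xi$ vanish. In that case Taylor's formula for $\widehat T$ at $e$ shows that
the convolution decays faster than all powers of $\xi$.

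The origin corresponds to $x_1=\dots=x_j=1/j$. For $j\ne m$, the function $\Psi$
vanishes near it because of the factor $\phi$. For $j=m$ we have $\Psi(0)>0$ for
every $\nu$. Hence $|I(\xi)|\sim\const\cdot\xi^{-m_m}$ with a positive constant.
\end{proof}

\begin{remark}
Solutions of linear equations with polynomial coefficients form an algebra that
is closed under differentiation and integration. It contains powers,
exponentials and Whittaker functions. So for irrational $\theta$ no expression
built from these functions by sums, products, derivatives and primitives can
represent the density. In particular, there is no kernel of the kind found in
\cite{B} or \cite{S1}.
\end{remark}

\section{The rate of decay of the Thoma parameters}

Let $(z,z')$ be nondegenerate. Put
\[
C=\begin{cases}
\dfrac{(z-z')\sin(\pi qz)\sin(\pi qz')}{\pi\theta\,\sin(\pi q(z-z'))},
&\theta=p/q\text{ in lowest terms},\\[3mm]
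\dfrac{|\operatorname{Im}z|}{\pi\theta},&\theta\text{ irrational}.
\end{cases}
\]
For $z=z'$ the first expression is understood as a limit.

\begin{theorem}\label{lln}
As $x\to0$, almost surely and in $L^1(\PP_{z,z'})$,
\[
\frac{N_+(x)}{\log(1/x)}\to C,\qquad\frac{N_-(x)}{\log(1/x)}\to\theta C .
\]
In particular $\int_x^\infty\rho_{1,0}=(C+o(1))\log(1/x)$. Almost surely, with or
without lifting,
\[
\alpha_k^{1/k}\to e^{-1/C},\qquad\beta_k^{1/k}\to e^{-1/(\theta C)} ,
\]
where both limits are $0$ if $C=0$.
\end{theorem}

\begin{proof}
By Proposition \ref{bounds}(i), $\E\exp(N_\pm(x)/\log(1/x))$ is bounded for small
$x$. So only the almost sure convergence of the two ratios needs proof.

Put $n_+(T)=N_+(e^{-T})$, $n_-(T)=\theta^{-1}N_-(e^{-T})$ and $n=\max(n_+,n_-)$.
Given $\omega$, sample diagrams $\lambda^T\sim\pi_{e^T\omega}$ for $T=1,2,\dots$,
and let $d_T=d(\lambda^T)$. All estimates below hold almost surely for large $T$,
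by the Borel--Cantelli lemma, and the implied constants may be random.

Proposition \ref{bounds}(i) gives $d_T=O(T)$ and $n_\pm(T)=O(T)$. Consequently the
coordinates of $\omega$ that are less than $x$ have sum $O(x\log(1/x))$. By
\eqref{avg}, \eqref{tilt} and Markov's inequality, for each nondegenerate $(w,w')$
\begin{equation}\label{LR}
\sum_{\square\in\lambda^T}
\log\frac{(w+c(\square))(w'+c(\square))}{\kappa(c(\square))}
\le(ww'/\theta-t)\,T+o(T).
\end{equation}

\textbf{Step 1: $d_T/T\to C$.} Let $f(c)=O(c^{-2})$ be continuous on the closure
of $\Z+\theta\Z$. Put $\langle f\rangle=q^{-1}\sum_{c\in q^{-1}\Z}f(c)$ if
$\theta=p/q$, and $\langle f\rangle=\int_\R f$ if $\theta$ is irrational. Then
\begin{equation}\label{equi}
\sum_{\square\in\lambda^T}f(c(\square))=\langle f\rangle\,d_T+o(T).
\end{equation}
Indeed, a diagram with $d(\lambda)=d$ contains the rectangle
$d\times\lceil d\theta\rceil$ and omits the box $(d+1,\lceil(d+1)\theta\rceil)$.
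So it has $O(d+1)$ boxes with content in any unit interval. This reduces
\eqref{equi} to compactly supported $f$. For such $f$ the sum equals
$\sum_{i=0}^{d-1}\sum_{j\in\Z}f(j-i\theta)+O(1)$, and \eqref{equi} follows from
the equidistribution of $i\theta$ modulo $1$.

Suppose that $\theta$ is rational or $z$ is not real. Then $\kappa$ is bounded
below on $\Z+\theta\Z$ by a positive constant, so $(z_\sigma,z'_\sigma)$ is
nondegenerate for small $|\sigma|$. With $f_\sigma=\log(1+\theta\sigma/\kappa)$,
formulas \eqref{LR} and \eqref{equi} give
$\langle f_\sigma\rangle d_T\le\sigma T+o(T)$. Let $\sigma\to0$ from both sides
along sequences. We obtain
\[
d_T/T\to\frac1{\theta\langle1/\kappa\rangle}.
\]
This number is $C$, by the partial fraction expansion of the cotangent in the
rational case, and by $\int dc/|z+c|^2=\pi/|\operatorname{Im}z|$ in the irrational
case.

If $\theta$ is irrational and $z=z'$ is real, take $\sigma>0$. Then $f_\sigma\ge0$
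and $\int f_\sigma=2\pi\sqrt{\theta\sigma}$. Apply \eqref{equi} to bounded
truncations of $f_\sigma$. We get
$\limsup d_T/T\le\sigma/(2\pi\sqrt{\theta\sigma})$, so $d_T/T\to0=C$.

\textbf{Step 2: $n(T)/T\to C$.} It suffices to prove that
\[
n(T-8\log T)-1\le d_T\le n(T+4\log T).
\]
Let $k=N_+(T^8e^{-T})$. If $k>0$, Lemma \ref{samp}(iii) applies to $e^T\omega$
with $\varepsilon=O(T^{-7/2})$. Outside an event of probability $O(T^{-5/2})$ we
therefore have
\begin{equation}\label{low}
\lambda^T_k\ge k\theta,\qquad
\Pi_k(\lambda^T)\ge\tfrac12\prod_{i\le k}e^T\alpha_i .
\end{equation}
So $d_T\ge k$. In the same way, for $l=N_-(T^8e^{-T})$ the $l$th column has length
at least $l/\theta$, so $d_T\ge\lfloor l/\theta\rfloor$. This is the lower bound.

Next let $k=N_+(T^{-4}e^{-T})$ and $l=N_-(T^{-4}e^{-T})$. The remaining
coordinates of $e^T\omega$ have sum $O(T^{-3})$, and $\gamma=0$. By Lemma
\ref{samp}(i),(ii), we have $\lambda^T_{k+1}\le l$ outside an event of probability
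$O(T^{-3})$. Hence $d_T\le\max(k,l/\theta)$, which is the upper bound.

If $C=0$ the theorem is proved. Assume from now on that $C>0$.

\textbf{Step 3: lengths of rows and columns.} Let $K=\lceil BT\rceil$ with a
constant $B>2(1+\theta)C$, and write $\lambda=\lambda^T$. We claim that
\begin{equation}\label{rows}
\begin{aligned}
\sum_{i\le K}\log(1+\lambda_i)&=\int_0^Tn_+(s)\,ds+O(T\log T),\\
\theta^{-1}\sum_{j\le K}\log(1+\lambda'_j)&=\int_0^Tn_-(s)\,ds+O(T\log T).
\end{aligned}
\end{equation}
By symmetry it is enough to prove the first formula. By Step 2 we have
$K\ge N_\pm(T^{-4}e^{-T})$, so the integral equals
$\sum_{i\le K}\log^+(e^T\alpha_i)+O(1)$.

The inequality $\ge$ follows from the second part of \eqref{low}, since each term
omitted there is at most $8\log T$. For the reverse inequality fix $i\le K$. Apply
Lemma \ref{samp}(i),(ii), taking the first $i-1$ of the $\alpha$'s and the first
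$K$ of the $\beta$'s of $e^T\omega$ as the first part. It shows that $\lambda_i-K$
is stochastically dominated by a Poisson variable of mean at most
$Ke^T\alpha_i+1$. By Markov's inequality, outside an event of probability
$O(T^{-2})$ we have $\lambda_i\le K+T^4(1+e^T\alpha_i)$ for all $i\le K$. This
proves \eqref{rows}.

\textbf{Step 4: the two half-lines balance.} Let $\varphi(c)=c/(1+c^2)$. The pairs
$(z\pm1,z'\pm1)$ are nondegenerate, and on $\Z+\theta\Z$
\[
\log\frac{\kappa(c\pm1)}{\kappa(c)}=\pm2\varphi(c)+O\Bigl(\frac1{1+c^2}\Bigr).
\]
So \eqref{LR} and \eqref{equi} give $\sum_{\square\in\lambda}\varphi(c(\square))=O(T)$.

All boxes of positive content lie in the first $K$ rows. Those in row $i$
contribute $\log(1+\lambda_i)+O(\log T)$ to this sum. All boxes of negative
content lie in the first $K$ columns. Those in column $j$ contribute
$-\theta^{-1}\log(1+\lambda'_j)+O(\log T)$. By \eqref{rows},
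\[
\int_0^T\bigl(n_+(s)-n_-(s)\bigr)\,ds=O(T\log T).
\]
The functions $s\mapsto n_\pm(Ts)/T$ are nondecreasing and locally bounded,
uniformly in $T$. By Helly's theorem, every sequence $T\to\infty$ has a
subsequence along which both converge pointwise. The two limits have the same
integral over every interval $[0,s]$, and their maximum is $Cs$ by Step 2. So both
equal $Cs$ almost everywhere, and by monotonicity for all $s>0$. Hence
$n_\pm(T)/T\to C$.
\end{proof}

\begin{remark}
Fix a nonreal $z$ and let $z'=\bar z$. The first expression for $C$ tends to the
second as $q\to\infty$. So $C$ is a continuous function of $\theta$ at the
irrational points, and it is discontinuous at every rational point where the two
expressions differ. For real $z=z'$ and irrational $\theta$, the Thoma parameters
decay faster than any geometric progression.
\end{remark}

\end{document}
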